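\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\W}{\mathbb W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\lm}{\mathrm{lm}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
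\newcommand{\bk}{\mathbf k}
\newcommand{\bo}{{\boldsymbol\omega}}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\DeclareMathOperator{\tr}{Tr}

\title{Classical limits of lattice Bose gases without cluster expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Fr\"ohlich, Knowles, Schlein and Sohinger on the mean-field and large-mass limits of a repulsive lattice Bose gas, in finite and in infinite volume. Their cluster expansion is replaced by a single contractive identity, of the kind used for classical gases by Meeron and by Michelen and Perkins. One argument then covers both limits, hard cores included, and involves only two paths at a time. The potential need not be of positive type or radially decreasing, and the smallness condition in infinite volume is explicit.
\end{abstract}

\section{Introduction and main results}

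\subsection{Overview}
This paper concerns two classical limits of a lattice Bose gas at positive temperature. In the \emph{mean-field limit} the gas becomes a complex field with a quartic interaction, and in the \emph{large-mass limit} it becomes a gas of motionless particles. Fr\"ohlich, Knowles, Schlein and Sohinger \cite{FKSS} established both limits on a finite lattice and, under a smallness condition, in infinite volume. Our aim is a simpler proof of these four theorems.

We begin with the models. Let $\Lambda=\Lambda_L:=[-L/2,L/2)^d\cap\Z^d$. Functions on $\Lambda$ are identified with $L$-periodic functions on $\Z^d$, and $\Delta f(x):=\sum_{|e|=1}(f(x+e)-f(x))$. Fix $\kappa>0$. For $\nu\in(0,1]$ the $n$-particle Hamiltonian, chemical potential included, is
\begin{equation}\label{H}
H_n:=-\frac\nu2\sum_{i=1}^n\Delta_i+\kappa\tau n+\frac{\tau^2}2\sideset{}{'}\sum_{i,j}v(x_i-x_j)\,.
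\end{equation}
The prime means that the terms $i=j$ are omitted if $v(0)=\infty$, and kept otherwise. The parameter $\tau$ selects the regime.
\begin{itemize}
\item[(a)] \emph{The mean-field regime:} $\tau=\nu$.
\item[(b)] \emph{The large-mass regime:} $\tau=1$.
\end{itemize}
In the notation of \cite{FKSS} we have $\lambda=\tau^2$, and in regime (b) our $\kappa$ is their $\kappa_0$. Let $P_n^+$ be the projection onto the symmetric functions in $\ell^2(\Lambda^n)$, and let $\Xi:=\sum_{n\geq0}\tr(P_n^+\ee^{-H_n})$. The relative partition function and the reduced density matrices are
\begin{equation}\label{quantum}
\cZ^\nu:=\frac{\Xi}{\Xi|_{v=0}}\,,\qquad
\Gamma_p^\nu:=\frac1\Xi\sum_{n\geq0}\frac{(p+n)!}{n!}\tr_{p+1,\dots,p+n}\bigl(P^+_{p+n}\ee^{-H_{p+n}}\bigr)\,.
\end{equation}

To describe the limit $\nu\to0$ in regime (a), put $h:=-\Delta/2+\kappa$ and $Q(u):=\frac12\sum_{x,y\in\Lambda}u(x)v(x-y)u(y)$. Let $\mu$ be the probability measure on $\C^\Lambda$ with density proportional to $\ee^{-\langle\phi,h\phi\rangle}$, and set
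\begin{equation}\label{field}
\cZ^\cl:=\int\mu(\dd\phi)\,\ee^{-Q(|\phi|^2)}\,,\qquad
(\Gamma_p^\cl)_{\bx,\by}:=\frac1{\cZ^\cl}\int\mu(\dd\phi)\,\ee^{-Q(|\phi|^2)}\prod_{i=1}^p\bar\phi(y_i)\phi(x_i)\,.
\end{equation}

In regime (b) a limiting particle has a position $x\in\Lambda$ and a multiplicity $k\in\N^*=\{1,2,\dots\}$. For tuples we write $|\bk|=\sum_ik_i$ and $\pi\by=(y_{\pi(i)})_i$, and juxtaposition denotes concatenation. Let $V^\lm(\bk,\bx):=\frac12\sum'_{i,j}v(u_i-u_j)$, where the list $\bu$ is formed by repeating each $x_i$ exactly $k_i$ times. Set
\begin{align}
\cZ^\lm(\bk,\bx)&:=(1-\ee^{-\kappa})^{|\Lambda|}\sum_{n\geq0}\frac1{n!}\sum_{\tilde\bk\in(\N^*)^n}\sum_{\tilde\bx\in\Lambda^n}\frac{\ee^{-\kappa|\tilde\bk|}}{\tilde k_1\cdots\tilde k_n}\,\ee^{-V^\lm(\bk\tilde\bk,\bx\tilde\bx)}\,,\label{Zlm}\\
\cZ^\lm&:=\cZ^\lm(\emptyset)\,,\qquad
(\Gamma_p^\lm)_{\bx,\by}:=\sum_{\pi\in S_p}\ind{\pi\by=\bx}\sum_{\bk\in(\N^*)^p}\ee^{-\kappa|\bk|}\,\frac{\cZ^\lm(\bk,\bx)}{\cZ^\lm}\,.\label{Glm}
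\end{align}

Like \cite{FKSS}, we write the Bose gas as a gas of loops. Most of the work in \cite{FKSS} goes into the infinite-volume limit. It consists of a cluster expansion, a tree-graph inequality, an algorithm for integrating over trees, a count of trees with given degrees, and heat kernel estimates that compare different volumes term by term. We use none of these. We consider instead the cost of inserting one path into the loop gas in an arbitrary repulsive external field. The fundamental theorem of calculus expresses this cost through the same quantity for one further loop (Lemma \ref{lem:rec}), and the resulting identity is a contraction. Hence the convergence of the gas follows from the convergence of the interaction between two fixed paths.

On a finite lattice, the mean-field limit comes down to the convergence of a ratio of determinants, with no Hubbard--Stratonovich field and no cutoff on short loops. The large-mass limit is an application of dominated convergence.

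\subsection{Statement of the main results}

\begin{assumption}\label{ass:v}
The potential $v$ is even and takes values in $[0,\infty)$, except that in regime (b) we allow a hard core, $v(0)=\infty$. We put $R:=1$ if there is a hard core and $R:=0$ otherwise.
\end{assumption}

Evenness is no restriction, since the quantities above depend only on the even part of $v$. If $R=1$, then $\ee^{-H_n}$ is as usual the limit in which the value of $v(0)$ in the terms $i\neq j$ increases to infinity.

\begin{theorem}[Mean-field limit in finite volume]\label{thm:mf}
In regime (a), let $v$ be a potential on $\Lambda$ satisfying Assumption \ref{ass:v}. Then, as $\nu\to0$,
\begin{itemize}
\item[(i)] $\cZ^\nu\to\cZ^\cl$;
\item[(ii)] $\nu^p(\Gamma_p^\nu)_{\bx,\by}\to(\Gamma_p^\cl)_{\bx,\by}$ for every $p\in\N^*$ and $\bx,\by\in\Lambda^p$.
\end{itemize}
\end{theorem}

\begin{theorem}[Large-mass limit in finite volume]\label{thm:lm}
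In regime (b), let $v$ be a potential on $\Lambda$ satisfying Assumption \ref{ass:v}. Then, as $\nu\to0$,
\begin{itemize}
\item[(i)] $\cZ^\nu\to\cZ^\lm$;
\item[(ii)] $(\Gamma_p^\nu)_{\bx,\by}\to(\Gamma_p^\lm)_{\bx,\by}$ for every $p\in\N^*$ and $\bx,\by\in\Lambda^p$.
\end{itemize}
\end{theorem}

In infinite volume we treat the two regimes together. Put $G_p^\nu:=\tau^p\Gamma_p^\nu$ for $\nu>0$. Let $(\cZ^0,G_p^0)$ stand for $(\cZ^\cl,\Gamma_p^\cl)$ in regime (a) and for $(\cZ^\lm,\Gamma_p^\lm)$ in regime (b).

\begin{assumption}\label{ass:small}
The potential $v$ is defined on $\Z^d$ and satisfies Assumption \ref{ass:v}. With $\|v\|:=\sum_{|x|\geq R}v(x)$, we have
\begin{equation}\label{small}
\|v\|<\kappa^2\quad\text{if }R=0\,,\qquad\qquad (d+2)^2(1+\|v\|)<\kappa^2\quad\text{if }R=1\,.
\end{equation}
\end{assumption}

On $\Lambda_L$ we then use the potential $v^L(x):=\sum_{k\in L\Z^d}v(x+k)$ and record $L$ as a superscript. The specific relative Gibbs potential and the seminorms on kernels are
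\[
g^{\nu,L}:=\frac1{|\Lambda_L|}\log\cZ^{\nu,L}\,,\qquad
\|A\|_{L_0,p}:=\max_{\bx\in\Lambda_{L_0}^p}\sum_{\by\in\Lambda_{L_0}^p}|A_{\bx,\by}|\,.
\]

\begin{theorem}[Both limits in infinite volume]\label{thm:inf}
In either regime, let $v$ satisfy Assumption \ref{ass:small}.
\begin{itemize}
\item[(i)] The limit $g^{\nu,\infty}:=\lim_{L\to\infty}g^{\nu,L}$ exists for every $\nu\in[0,1]$, and $\lim_{\nu\to0}g^{\nu,\infty}=g^{0,\infty}$.
\item[(ii)] Let $p\in\N^*$. For every $\nu\in[0,1]$ there is a kernel $G_p^{\nu,\infty}$ such that
\begin{equation}\label{limL}
\lim_{L\to\infty}\ \sup_{L_0\leq L/2}\bigl\|G_p^{\nu,L}-G_p^{\nu,\infty}\bigr\|_{L_0,p}=0\,.
\end{equation}
Moreover,
\begin{equation}\label{limnu}
\lim_{\nu\to0}\ \sup_{L_0\in\N^*}\bigl\|G_p^{\nu,\infty}-G_p^{0,\infty}\bigr\|_{L_0,p}=0\,.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Theorems \ref{thm:mf} and \ref{thm:lm} contain \cite[Theorems 1.2 and 1.4]{FKSS}, and Theorem \ref{thm:inf} contains \cite[Theorems 1.6 and 1.8]{FKSS}. Condition \eqref{small} quantifies the requirement made there that $v$ be small enough or $\kappa$ large enough. The hypotheses of positive type, radial monotonicity and $\kappa>1$ are not needed. The convergence of the loop correlation functions described in \cite[Section 1.1]{FKSS} is proved along the way, in \eqref{loopmf} and \eqref{looplm}.
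\end{remark}

\begin{remark}
At finite $L$, uniformity in $L_0$ has to be read with a restriction like the one in \eqref{limL}, even for $v=0$. Indeed, opposite faces of $\Lambda_L$ are adjacent on the torus and far apart in $\Z^d$. The restriction used in \cite[Section 5]{FKSS} is $L_0\leq L/4$.
\end{remark}

\subsection{Related results}
The loop representations go back to Ginibre \cite{Gin65,Gin71} and Symanzik \cite{Sym}. We use the latter in the form due to Brydges, Fr\"ohlich and Spencer \cite{BFS} and Dynkin \cite{Dyn}. The computation in Section \ref{sec:mf} is the one by which Le Jan \cite{LeJan} identifies the occupation field of a loop soup with $|\phi|^2$. The free bosonic loop measure, its determinant formulas and its high-temperature limit appear in the work of Adams and Vogel \cite{AV}.

The mean-field limit on a finite lattice was obtained before \cite{FKSS} by Knowles \cite{Kno}; see also \cite[Appendix B]{Rou} and \cite{AFP}. For the continuum problem in finite volume, which we do not address, see \cite{LNR,FKSS22,Liang}. Garouniatis, Saksida and Sohinger \cite{GSS} recently proved the large-mass limit in the continuum. They too reach infinite volume by cluster expansions, for which we refer to \cite{Uel}. We know of no earlier proof of \cite[Theorems 1.6 and 1.8]{FKSS} that avoids them. For fixed mass and small activity, Ginibre \cite{Gin65} constructed the thermodynamic limit in the continuum from Kirkwood--Salsburg equations.

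The idea behind Lemma \ref{lem:rec} is not ours. Switching on the interaction of one particle gradually is Kirkwood's device \cite{Kir}, and Meeron \cite{Mee} used such an interpolation to control the thermodynamic limit of repulsive classical gases. Our identity is closest to that of Michelen and Perkins \cite{MP}, who were inspired by Weitz \cite{Wei}. They switch on the interaction in order of distance, and we do so linearly. What we add is its application to loops, with a contraction constant that is uniform as $\nu\to0$, and the comparison argument of Section \ref{sec:inf}, which deals with the limits in $\nu$ and $L$ at once.

\section{The loop representations}\label{sec:rep}

\subsection{Notation}
We write $x\equiv y$ if $x-y\in L\Z^d$. All paths, for all $\nu$ and $L$, will be built on one measure space. Let $\Omega$ be the set of pairs $\omega=(T,\xi)$, where $T>0$ and $\xi\colon[0,\infty)\to\Z^d$ is right-continuous with finitely many jumps in each bounded interval. Put $\omega+x:=(T,\xi+x)$. Let $\PP_x$ be the law of the walk on $\Z^d$ with generator $\Delta/2$ started at $x$; it jumps at rate $d$. We set
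\[
\W_x(\dd\omega):=\dd T\,\PP_x(\dd\xi)\,,\qquad \W_\bx:=\W_{x_1}\otimes\dots\otimes\W_{x_p}\,.
\]
For $\nu\in(0,1]$, an element $\omega\in\Omega$ determines a duration, a path and an endpoint by
\[
T_\nu:=\tau\lceil T/\tau\rceil\,,\qquad \omega_\nu(t):=\xi(\nu t/\tau)\quad(0\leq t\leq T_\nu)\,,\qquad Y_\nu:=\omega_\nu(T_\nu)\,.
\]
In regime (b) these formulas also make sense for $\nu=0$. In regime (a) we put $T_0:=T$, $\omega_0:=\xi|_{[0,T]}$ and $Y_0:=\xi(T)$. Then $T\leq T_\nu\leq T+1$. By right-continuity, for every $\omega$,
\begin{equation}\label{pathconv}
T_\nu\to T_0\ \text{ as }\nu\to0\,,\qquad Y_\nu=Y_0\ \text{ for small enough }\nu\,.
\end{equation}
For $\nu\in[0,1]$ and $\bo\in\Omega^p$, the weight of $p$ open paths ending at $\by\in\Lambda^p$ is
\begin{equation}\label{m}
m^\nu_\by(\bo):=\sum_{\pi\in S_p}\prod_{i=1}^p\ee^{-\kappa T_\nu(\omega_i)}\ind{Y_\nu(\omega_i)\equiv y_{\pi(i)}}\,,\qquad\text{so that}\quad
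\sum_{\by\in\Lambda^p}m^\nu_\by(\bo)\leq p!\prod_{i=1}^p\ee^{-\kappa T(\omega_i)}\,.
\end{equation}
The last bound is $\W_\bx$-integrable. The \emph{local time} $\ell^\nu_\bo(x)$ is the total time that the paths $(\omega_i)_\nu$ spend at sites congruent to $x\in\Lambda$.

Beyond basic measure theory and probability, we use the following textbook facts.
\begin{itemize}
\item[(F1)] \emph{Feynman--Kac formula.} If $A$ generates a Markov chain $X$ on a finite set and $U$ is a real function on that set, then $(\ee^{t(A-U)})_{x,y}=\E_x\bigl[\ind{X(t)=y}\,\ee^{-\int_0^tU(X(s))\,\dd s}\bigr]$.
\item[(F2)] A Poisson process $\Phi$ with finite intensity $\LL$ satisfies $\E\prod_{\omega\in\Phi}F(\omega)=\exp\int(F-1)\,\dd\LL$ for $0\leq F\leq1$.
\item[(F3)] A finite complex measure on $[0,\infty)^\Lambda$ is determined by its Laplace transform. Probability measures on this set converge weakly to a given probability measure if their Laplace transforms converge pointwise to its Laplace transform.
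\item[(F4)] \emph{Wick's theorem.} For $f\colon\Lambda\to[0,\infty)$ and $p\geq0$,
\[
\int\mu(\dd\phi)\,\ee^{-\langle f,|\phi|^2\rangle}\prod_{i=1}^p\bar\phi(y_i)\phi(x_i)=\frac{\det h}{\det(h+f)}\sum_{\pi\in S_p}\prod_{i=1}^p\bigl((h+f)^{-1}\bigr)_{x_i,y_{\pi(i)}}\,.
\]
\end{itemize}
The two representations below are classical. We include their proofs in Appendix \ref{app}.

\subsection{The Symanzik representation}
In regime (a), define
\begin{equation}\label{gammacl}
\gamma^\cl(\bo):=\frac1{\cZ^\cl}\int\mu(\dd\phi)\,\ee^{-Q(\ell^0_\bo+|\phi|^2)}\,.
\end{equation}

\begin{proposition}\label{prop:sym}
Under Assumption \ref{ass:v}, $(\Gamma_p^\cl)_{\bx,\by}=\int\W_\bx(\dd\bo)\,m^0_\by(\bo)\,\gamma^\cl(\bo)$.
\end{proposition}

\subsection{The Ginibre representation}
Let $\nu>0$. The path $\omega_\nu$ consists of $T_\nu/\tau$ \emph{legs} $[0,\tau]\ni s\mapsto\omega_\nu(j\tau+s)$, where $0\leq j<T_\nu/\tau$. Define
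\begin{equation}\label{V}
V(\bo):=\frac\tau2\sideset{}{'}\sum_{\alpha,\beta}\int_0^\tau\dd s\,v(\alpha(s)-\beta(s))\,,\qquad
\cV(\omega,\tilde\omega):=\tau\sum_{\alpha,\tilde\alpha}\int_0^\tau\dd s\,v(\alpha(s)-\tilde\alpha(s))\,.
\end{equation}
In the first sum $\alpha$ and $\beta$ run through the list of all legs of all components of $\bo$, with the prime as in \eqref{H}. In the second, $\alpha$ is a leg of $\omega$ and $\tilde\alpha$ is a leg of $\tilde\omega$. Thus $\cV$ is symmetric and
\begin{equation}\label{pair}
V(\bo)=\sum_iV(\omega_i)+\sum_{i<j}\cV(\omega_i,\omega_j)\,,
\end{equation}
where all terms lie in $[0,\infty]$. The single-loop measure is the finite measure
\begin{equation}\label{L}
\LL(\dd\omega):=z(\omega)\sum_{x\in\Lambda}\W_x(\dd\omega)\,,\qquad z(\omega):=\frac{\ee^{-\kappa T_\nu}}{T_\nu}\,\ind{Y_\nu\equiv\xi(0)}\,.
\end{equation}
Let $\Phi$ be the Poisson process with intensity $\LL$, and put
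\begin{equation}\label{Zo}
\cZ^\nu(\bo):=\E\,\ee^{-V(\bo\Phi)}=\ee^{-\LL(\Omega)}\sum_{n\geq0}\frac1{n!}\int\LL^{\otimes n}(\dd\tilde\bo)\,\ee^{-V(\bo\tilde\bo)}\,,\qquad
\gamma^\nu(\bo):=\frac{\cZ^\nu(\bo)}{\cZ^\nu(\emptyset)}\,.
\end{equation}
By \eqref{pair}, the loop correlation function $\gamma^\nu$ takes values in $[0,1]$.

\begin{proposition}\label{prop:gin}
Under Assumption \ref{ass:v}, in either regime and for $\nu>0$, we have $\cZ^\nu=\cZ^\nu(\emptyset)$ and
\begin{equation}\label{gin}
(G_p^\nu)_{\bx,\by}=\int\W_\bx(\dd\bo)\,m^\nu_\by(\bo)\,\gamma^\nu(\bo)\,.
\end{equation}
\end{proposition}

\section{The mean-field limit: convergence of the local times}\label{sec:mf}

In this section $\Lambda$ is fixed and $\tau=\nu$. We show that the energy $V(\bo\Phi)$ converges in law.

\begin{proof}[Proof of Theorem \ref{thm:mf}]
Fix $p\geq0$ and $\bo\in\Omega^p$, and write $\ell:=\ell^\nu_\bo+\ell^\nu_\Phi$. Let $u_s(x)$ be $\nu$ times the number of legs $\alpha$ of $\bo\Phi$ with $\alpha(s)\equiv x$. Then
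\[
\ell=\frac1\nu\int_0^\nu\dd s\,u_s\,,\qquad V(\bo\Phi)=\frac1\nu\int_0^\nu\dd s\,Q(u_s)=Q(\ell)+\frac1\nu\int_0^\nu\dd s\,Q(u_s-\ell)\,.
\]
If the paths of $\bo\Phi$ make $N$ jumps in total, then at most $N$ legs are not constant. Hence $\|u_s-\ell\|_{\ell^1}\leq2\nu N$ and
\[
|V(\bo\Phi)-Q(\ell)|\leq2\|v\|_{\ell^\infty}\,\nu^2N^2\,.
\]
The contribution of $\bo$ to $N$ is bounded uniformly in $\nu$. A walk of duration $T_\nu$ makes $d\cdot T_\nu$ jumps on average, so by \eqref{L} the contribution of $\Phi$ has mean at most $d|\Lambda|/\kappa$. Therefore $V(\bo\Phi)-Q(\ell)\to0$ in probability as $\nu\to0$.

Next, for $f\colon\Lambda\to[0,\infty)$, (F2) and (F1) give
\[
\E\,\ee^{-\langle f,\ell^\nu_\Phi\rangle}=\exp\sum_{k\geq1}\frac1k\tr\bigl(\ee^{-k\nu(h+f)}-\ee^{-k\nu h}\bigr)=\frac{\det(1-\ee^{-\nu h})}{\det(1-\ee^{-\nu(h+f)})}\longrightarrow\frac{\det h}{\det(h+f)}\,.
\]
By (F4) with $p=0$ and (F3), $\ell^\nu_\Phi$ converges in law to $|\phi|^2$. Since $\ell^\nu_\bo\to\ell^0_\bo$, the nonnegative variable $V(\bo\Phi)$ converges in law to $Q(\ell^0_\bo+|\phi|^2)$. Thus $\cZ^\nu(\bo)\to\cZ^\cl\gamma^\cl(\bo)$. The case $p=0$ is claim (i), and it follows that
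\begin{equation}\label{loopmf}
\lim_{\nu\to0}\gamma^\nu(\bo)=\gamma^\cl(\bo)\,.
\end{equation}
By \eqref{pathconv} and \eqref{m}, dominated convergence applies in \eqref{gin}. Proposition \ref{prop:sym} identifies the limit, which proves (ii).
\end{proof}

\begin{remark}
In \cite{FKSS} the correlation function of the Symanzik ensemble is the limit as $\varepsilon\to0$ of $\E\,\ee^{-Q(\ell^0_\bo+\ell^0_\Psi)}/\E\,\ee^{-Q(\ell^0_\Psi)}$. Here $\Psi$ is the Poisson process whose intensity is \eqref{L} with $\nu=0$, restricted to $T\geq\varepsilon$. This limit equals \eqref{gammacl}, because by Frullani's integral
\[
\E\,\ee^{-\langle f,\ell^0_\Psi\rangle}=\exp\int_\varepsilon^\infty\frac{\dd T}T\tr\bigl(\ee^{-T(h+f)}-\ee^{-Th}\bigr)\longrightarrow\frac{\det h}{\det(h+f)}\,.
\]
So \eqref{loopmf} is the convergence of the Ginibre ensemble to the Symanzik ensemble.
\end{remark}

\section{The large-mass limit}\label{sec:lm}

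In this section $\Lambda$ is fixed and $\tau=1$, so that the definitions \eqref{V}--\eqref{Zo} make sense for $\nu=0$ too.

\begin{proof}[Proof of Theorem \ref{thm:lm}]
For each $\omega$ and all small enough $\nu$, the path $\omega_\nu$ is equal to the constant path $\omega_0$. Hence, for fixed arguments, $z$, $V$ and $m^\nu_\by$ are eventually equal to their values at $\nu=0$. This holds with or without a hard core. Since $z\leq\ee^{-\kappa T}$ and $V\geq0$, dominated convergence in \eqref{Zo} gives $\cZ^\nu(\bo)\to\cZ^0(\bo)$.

The path $\omega_0$ consists of $k=\lceil T\rceil$ legs resting at $x=\xi(0)$. At $\nu=0$ the measure $\LL$ gives mass $\ee^{-\kappa k}/k$ to each pair $(k,x)\in\N^*\times\Lambda$, and $V(\bo)=V^\lm(\bk,\bx)$. So $\cZ^0(\bo)=\cZ^\lm(\bk,\bx)$ by \eqref{Zlm}. This proves (i), and also
\begin{equation}\label{looplm}
\lim_{\nu\to0}\gamma^\nu(\bo)=\cZ^\lm(\bk,\bx)/\cZ^\lm\,.
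\end{equation}
By \eqref{m} and dominated convergence, \eqref{gin} tends to \eqref{Glm}, which is (ii).
\end{proof}

\section{The infinite-volume limit}\label{sec:inf}

In this section Assumption \ref{ass:small} is in force and the regime is arbitrary. We say that a sequence $(\nu_n,L_n)$ in $(0,1]\times\N^*$ \emph{approaches} $\nu\in[0,1]$ if $L_n\to\infty$ and either $\nu_n=\nu$ for all $n$, or $\nu_n\to\nu=0$. Quantities evaluated at $(\nu_n,L_n)$ carry a subscript $n$. Those evaluated along a second sequence $(\nu_n',L_n')$ also carry a prime. We fix $p$ and write $G=G_p$.

We shall deduce Theorem \ref{thm:inf} from the following comparison of two Bose gases in finite volume.

\begin{proposition}[Cauchy property]\label{prop:cauchy}
Let two sequences approach the same $\nu$, and let $M_n:=\lfloor\min(L_n,L_n')/2\rfloor$. Then
\begin{itemize}
\item[(i)] $g_n-g_n'\to0$;
\item[(ii)] $\|G_n-G_n'\|_{M_n,p}\to0$.
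\end{itemize}
\end{proposition}

\subsection{Inserting one path}
Let $\nu>0$ and $L<\infty$, and put $\zeta(\omega,\tilde\omega)=\zeta_\omega(\tilde\omega):=1-\ee^{-\cV(\omega,\tilde\omega)}\in[0,1]$. A \emph{damping} is a measurable function $a\colon\Omega\to[0,1]$; it plays the role of a repulsive external field. Define
\[
Z(a):=\sum_{n\geq0}\frac1{n!}\int\LL^{\otimes n}(\dd\bo)\,\ee^{-V(\bo)}\prod_{i=1}^na(\omega_i)\in[1,\infty)\,,\qquad
\rho(\omega\,|\,a):=\ee^{-V(\omega)}\,\frac{Z(a(1-\zeta_\omega))}{Z(a)}\in[0,1]\,.
\]
If $a$ is invariant under translations by $L\Z^d$, then the translation invariance of the torus gives
\begin{equation}\label{transl}
\rho(\omega+x\,|\,a)=\rho(\omega\,|\,a(\,\cdot+x))\,,\qquad x\in\Z^d\,.
\end{equation}
Finally, we introduce the kernel $K(\omega,\dd\tilde\omega):=\zeta(\omega,\tilde\omega)\,\LL(\dd\tilde\omega)$ and write $KF(\omega):=\int K(\omega,\dd\tilde\omega)F(\tilde\omega)$.

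\begin{lemma}[Recursion]\label{lem:rec}
For every damping $a$ and every $\omega\in\Omega$,
\begin{equation}\label{rec}
\rho(\omega\,|\,a)=\ee^{-V(\omega)}\exp\biggl(-\int_0^1\dd t\int K(\omega,\dd\tilde\omega)\,a(\tilde\omega)\,\rho\bigl(\tilde\omega\,\big|\,a(1-t\zeta_\omega)\bigr)\biggr)\,.
\end{equation}
Moreover, writing $t$ also for the constant damping with value $t$,
\begin{align}
g^{\nu,L}&=\int_0^1\dd t\int\W_0(\dd\omega)\,z(\omega)\bigl(\rho(\omega\,|\,t)-1\bigr)\,,\label{grho}\\
\gamma^{\nu,L}(\bo)&=\prod_{i=1}^pa_i(\omega_i)\,\rho(\omega_i\,|\,a_i)\,,\qquad a_i:=\prod_{j<i}(1-\zeta_{\omega_j})\,.\label{gammarho}
\end{align}
\end{lemma}

\begin{proof}
Let $a,b$ be dampings and $c_t:=(1-t)a+tb$. As $\LL$ is finite, $Z(c_t)$ may be differentiated term by term. By symmetry and \eqref{pair},
\[
\frac{\dd}{\dd t}Z(c_t)=\int\LL(\dd\tilde\omega)\,(b-a)(\tilde\omega)\,\ee^{-V(\tilde\omega)}\,Z\bigl(c_t(1-\zeta_{\tilde\omega})\bigr)\,.
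\]
Dividing by $Z(c_t)$ and integrating, we get
\[
\log\frac{Z(b)}{Z(a)}=\int_0^1\dd t\int\LL(\dd\tilde\omega)\,(b-a)(\tilde\omega)\,\rho(\tilde\omega\,|\,c_t)\,.
\]
The choice $b=a(1-\zeta_\omega)$ gives \eqref{rec}. The choice $a=0$, $b=1$ gives \eqref{grho}, by \eqref{transl} and $\log\cZ^\nu=\log Z(1)-\LL(\Omega)$. The product in \eqref{gammarho} telescopes to $\ee^{-V(\bo)}Z(a_{p+1})/Z(1)$, which is $\gamma^{\nu,L}(\bo)$ by \eqref{pair}.
\end{proof}

\subsection{Contraction}
Unlike $\rho$, the objects $z$, $\LL$, $V(\omega)$, $\cV$, $\zeta$ and $K$ involve at most two paths, and they extend directly to all $\nu\in[0,1]$ and $L\leq\infty$. For $L=\infty$ we take $\Lambda_\infty=\Z^d$ and $v^\infty=v$, and read $\equiv$ as equality. For $\nu=0$ in regime (a) we put
\begin{equation}\label{V0}
\cV(\omega,\tilde\omega):=\int_0^T\dd t\int_0^{\tilde T}\dd\tilde t\;v^L\bigl(\xi(t)-\tilde\xi(\tilde t)\bigr)\,,\qquad V(\omega):=\tfrac12\cV(\omega,\omega)\,.
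\end{equation}
In all cases,
\begin{equation}\label{avg}
\cV(\omega,\tilde\omega)\ \text{ is $T_\nu\tilde T_\nu$ times an average of $v^L(\omega_\nu(t)-\tilde\omega_\nu(\tilde t))$ over pairs of times $(t,\tilde t)$}\,,
\end{equation}
and the distribution of $(t,\tilde t)$ does not depend on $\xi$ or $\tilde\xi$. The next estimate is the only place where the size of $v$ matters. It corresponds to integrating out a single vertex in \cite[Section 5]{FKSS}.

\begin{lemma}\label{lem:K}
For $\nu\in[0,1]$ and $L\leq\infty$, the function $K1$ is finite and $K^k1\to0$ pointwise as $k\to\infty$. If $R=0$, then $K1\leq\|v\|\,T_\nu/\kappa$.
\end{lemma}

\begin{proof}
Let $J(\omega)$ be the number of jumps of $\xi$ in $[0,\lceil T\rceil]$. Put $w:=T_\nu+RJ$ and $B:=R+\|v\|$. We claim that
\begin{equation}\label{sumx}
\sum_{x\in\Lambda_L}\zeta(\omega,\tilde\omega+x)\leq B\,w(\omega)\,w(\tilde\omega)\,.
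\end{equation}
For $R=0$ this follows from $\zeta\leq\cV$, \eqref{avg} and $\sum_{x\in\Lambda_L}v^L(y-x)=\|v\|$. For $R=1$ we have $T_\nu\geq1$, so $\omega_\nu$ visits at most $1+J\leq w$ sites. Hence there are at most $w(\omega)w(\tilde\omega)$ points $x\in\Lambda_L$ for which $\omega_\nu$ and $\tilde\omega_\nu+x$ visit congruent sites. For these we use $\zeta\leq1$. The other points do not see the hard core and contribute at most $\|v\|T_\nu\tilde T_\nu$, as before.

Let $c:=(d+2)^R$. Given $T$, the variable $J$ is Poisson with mean $d\lceil T\rceil$, so that $\int w^j\,\dd\PP_0\leq(cT_\nu)^j$ for $j=1,2$. Since $z$ and $w$ are translation invariant, \eqref{sumx} yields
\[
K1\leq Bc\,w\int_0^\infty\dd T\,\ee^{-\kappa T_\nu}\leq\frac{Bc}{\kappa}\,w\,,\qquad
Kw\leq Bc^2\,w\int_0^\infty\dd T\,T_\nu\,\ee^{-\kappa T_\nu}\leq\frac{Bc^2}{\kappa^2}\,w\,.
\]
Here we used that the last integral equals $\tau^2/(2\sinh(\kappa\tau/2))^2\leq\kappa^{-2}$ if $\tau>0$, and $\kappa^{-2}$ if $\tau=0$. By \eqref{small} we have $Bc^2<\kappa^2$, and the lemma follows.
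\end{proof}

Given a sequence approaching $\nu$, we mark the objects at $(\nu,\infty)$ with a subscript $\infty$.

\begin{lemma}[Convergence for two paths]\label{lem:two}
For all $\omega,\tilde\omega\in\Omega$ we have $z_n(\omega)\to z_\infty(\omega)$, $\ee^{-V_n(\omega)}\to\ee^{-V_\infty(\omega)}$, and
\begin{equation}\label{l1}
\sum_{x\in\Z^d}\bigl|\ind{x\in\Lambda_{L_n}}\,\zeta_n(\omega,\tilde\omega+x)-\zeta_\infty(\omega,\tilde\omega+x)\bigr|\longrightarrow0\,.
\end{equation}
Moreover, $K_n(\omega,\cdot)\to K_\infty(\omega,\cdot)$ in total variation.
\end{lemma}

\begin{proof}
The claim on $z$ follows from \eqref{pathconv} and $L_n\to\infty$. Choose $D$ so that $|\xi|\leq D/2$ on $[0,T+1]$ and $|\tilde\xi|\leq D/2$ on $[0,\tilde T+1]$. In $V_n(\omega)$ and $\cV_n(\omega,\tilde\omega)$ the potential is evaluated only on the finite set $|y|\leq D$, where $v^{L_n}=v+o(1)$. So we may replace $v^{L_n}$ by $v$, and only the case $\nu_n\to0$ needs an argument. In regime (b) the paths are eventually equal to those at $\nu=0$. In regime (a), $\cV_n(\omega,\tilde\omega)$ is an average over $s$ of Riemann sums of mesh $\nu_n$ for the step function in \eqref{V0}, and $V_n(\omega)=\frac12\cV_n(\omega,\omega)$. Hence $\ee^{-V_n}\to\ee^{-V_\infty}$ and $\zeta_n\to\zeta_\infty$ pointwise.

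In particular, each term of \eqref{l1} tends to zero. To bound the tail, note that $|x+k|\geq|x|$ for $x\in\Lambda_L$ and $k\in L\Z^d$. By \eqref{avg}, for $M>D$ and uniformly in $\nu$ and $L\leq\infty$,
\[
\sum_{x\in\Lambda_L,\,|x|>M}\zeta(\omega,\tilde\omega+x)\leq(T+1)(\tilde T+1)\sum_{|y|>M-D}v(y)\,.
\]
The right-hand side vanishes as $M\to\infty$, which proves \eqref{l1}.

The total variation of $K_n(\omega,\cdot)-K_\infty(\omega,\cdot)$ is
\[
\int\W_0(\dd\tilde\omega)\sum_{x\in\Z^d}\bigl|z_n(\tilde\omega)\,\ind{x\in\Lambda_{L_n}}\,\zeta_n(\omega,\tilde\omega+x)-z_\infty(\tilde\omega)\,\zeta_\infty(\omega,\tilde\omega+x)\bigr|\,.
\]
The integrand tends to zero by what we have shown. By \eqref{sumx} it is at most $C_\omega\,\ee^{-\kappa\tilde T}(1+J(\tilde\omega))$ with $C_\omega$ independent of $n$, and this bound is integrable.
\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
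Let two sequences approach the same $\nu$, and let $a_n,a_n'$ be dampings with $a_n-a_n'\to0$ pointwise. Then $\rho_n(\omega\,|\,a_n)-\rho_n'(\omega\,|\,a_n')\to0$ for every $\omega\in\Omega$.
\end{lemma}

The dampings themselves need not converge. This is what will give uniformity in $L_0$.

\begin{proof}
By Lemma \ref{lem:K} it suffices to show that, for every $k\geq0$, all such dampings and all $\omega$,
\begin{equation}\label{ind}
\limsup_{n\to\infty}\bigl|\rho_n(\omega\,|\,a_n)-\rho_n'(\omega\,|\,a_n')\bigr|\leq K_\infty^k1(\omega)\,.
\end{equation}
This is true for $k=0$, since $0\leq\rho\leq1$. Assume it for some $k$, and fix $\omega$. For $t\in[0,1]$ the dampings
\[
b_{n,t}:=a_n\bigl(1-t\zeta_n(\omega,\cdot)\bigr)\,,\qquad b_{n,t}':=a_n'\bigl(1-t\zeta_n'(\omega,\cdot)\bigr)
\]
satisfy $b_{n,t}-b_{n,t}'\to0$ pointwise, by Lemma \ref{lem:two}. Apply \eqref{rec} to both gases. By Lemma \ref{lem:two} again, the two prefactors $\ee^{-V(\omega)}$ have the same limit, and replacing $K_n$ and $K_n'$ by $K_\infty$ changes the exponents by $o(1)$. Since $s\mapsto\ee^{-s}$ is $1$-Lipschitz on $[0,\infty)$, the left-hand side of \eqref{ind} is at most
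\[
\limsup_{n\to\infty}\int_0^1\dd t\int K_\infty(\omega,\dd\tilde\omega)\,\bigl|a_n(\tilde\omega)\,\rho_n(\tilde\omega\,|\,b_{n,t})-a_n'(\tilde\omega)\,\rho_n'(\tilde\omega\,|\,b_{n,t}')\bigr|\,.
\]
The measure is finite and the integrand is at most $1$, so Fatou's lemma lets us move the $\limsup$ inside. By the induction hypothesis, the result is at most $K_\infty^{k+1}1(\omega)$.
\end{proof}

\subsection{The Gibbs potential and the reduced density matrices}

\begin{proof}[Proof of Proposition \ref{prop:cauchy}]
For (i) we use \eqref{grho}. The difference of the two integrands tends to zero pointwise, by Lemmas \ref{lem:two} and \ref{lem:stab}. It remains to dominate them. In regime (b) we have $z\leq\ee^{-\kappa T}$. In regime (a), \eqref{rec}, \eqref{avg} and Lemma \ref{lem:K} give
\[
0\leq1-\rho(\omega\,|\,t)\leq V(\omega)+K1(\omega)\leq\|v\|\,T_\nu\,(T_\nu+1/\kappa)\,.
\]
So the integrands are bounded in absolute value by $\|v\|\,\ee^{-\kappa T}(T+1+1/\kappa)$. This proves (i).

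For (ii), let $\bx_n\in\Lambda_{M_n}^p$ attain the maximum in the seminorm. By \eqref{gin},
\begin{equation}\label{last}
\|G_n-G_n'\|_{M_n,p}\leq\int\W_0^{\otimes p}(\dd\bo)\sum_{\by\in\Lambda_{M_n}^p}\bigl|m_{n,\by}\,\gamma_n-m_{n,\by}'\,\gamma_n'\bigr|(\bo+\bx_n)\,,
\end{equation}
where $\bo+\bx_n:=(\omega_i+x_{n,i})_i$. In view of \eqref{m} and dominated convergence, it is enough to prove that, for fixed $\bo$,
\begin{equation}\label{twoclaims}
\sum_{\by\in\Lambda_{M_n}^p}|m_{n,\by}-m_{n,\by}'|(\bo+\bx_n)\to0\,,\qquad(\gamma_n-\gamma_n')(\bo+\bx_n)\to0\,.
\end{equation}

By \eqref{pathconv}, for large $n$ the $i$th path ends at $x_{n,i}+Y_\nu(\omega_i)$ in both gases. This point eventually lies in $\Lambda_{L_n}\cap\Lambda_{L_n'}$, as the coordinates of $x_{n,i}$ are at most $\min(L_n,L_n')/4$ in absolute value. The indicators in \eqref{m} then agree for the two gases. The durations have the same limits, and the first claim in \eqref{twoclaims} follows.

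For the second claim we compare the factors in \eqref{gammarho}, all of which lie in $[0,1]$. By \eqref{transl}, the $i$th factor of $\gamma_n(\bo+\bx_n)$ equals
\[
b_n(\omega_i)\,\rho_n(\omega_i\,|\,b_n)\,,\qquad b_n:=\prod_{j<i}\bigl(1-\zeta_n(\,\cdot\,,\omega_j+x_{n,j}-x_{n,i})\bigr)\,,
\]
and likewise for the second gas. The points $x_{n,j}-x_{n,i}$ lie in $\Lambda_{L_n}\cap\Lambda_{L_n'}$, so \eqref{l1} shows that $b_n-b_n'\to0$ pointwise. By Lemma \ref{lem:stab}, the difference of the $i$th factors tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Put
\[
\delta(\nu,L;\nu',L'):=|g^{\nu,L}-g^{\nu',L'}|+\max_{L_0\leq\min(L,L')/2}\|G^{\nu,L}-G^{\nu',L'}\|_{L_0,p}\,.
\]
Proposition \ref{prop:cauchy}, for sequences approaching $0$, shows that for each $\varepsilon>0$ there is an $n_0\geq2$ such that
\begin{equation}\label{eps}
\delta(\nu,L;\nu',L')\leq\varepsilon\qquad\text{whenever }L,L'\geq n_0\text{ and }0<\nu,\nu'\leq1/n_0\,.
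\end{equation}
By Theorems \ref{thm:mf} and \ref{thm:lm}, applied at fixed $L$ and $L'$, the bound \eqref{eps} remains true if $\nu$, $\nu'$ or both are zero.

It follows that $\delta(\nu,L;\nu,L')\to0$ as $L,L'\to\infty$, for every $\nu\in[0,1]$: for $\nu>0$ by Proposition \ref{prop:cauchy}, and for $\nu=0$ by \eqref{eps}. Hence $g^{\nu,L}$ and each entry of $G^{\nu,L}$ converge as $L\to\infty$, and letting $L'\to\infty$ gives \eqref{limL}. Finally, take $\nu'=0$ in \eqref{eps} and let $L=L'\to\infty$. We obtain
\[
|g^{\nu,\infty}-g^{0,\infty}|+\|G^{\nu,\infty}-G^{0,\infty}\|_{L_0,p}\leq\varepsilon
\]
for all $\nu\leq1/n_0$ and all $L_0\in\N^*$. This proves (i) and \eqref{limnu}.
\end{proof}

\appendix
\section{Derivation of the loop representations}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:sym}]
The proposition is the case $F=\ee^{-Q}$ of the identity
\[
\int\mu(\dd\phi)\,F(|\phi|^2)\prod_{i=1}^p\bar\phi(y_i)\phi(x_i)=\int\W_\bx(\dd\bo)\,m^0_\by(\bo)\int\mu(\dd\phi)\,F(\ell^0_\bo+|\phi|^2)
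\]
for bounded measurable $F$. Each side is the integral of $F$ against a finite complex measure on $[0,\infty)^\Lambda$. By (F3) we may therefore take $F(u)=\ee^{-\langle f,u\rangle}$ with $f\geq0$. By (F1), and (F4) with $p=0$, the right-hand side is then
\[
\frac{\det h}{\det(h+f)}\sum_{\pi\in S_p}\prod_{i=1}^p\int_0^\infty\dd T\,\bigl(\ee^{-T(h+f)}\bigr)_{x_i,y_{\pi(i)}}\,.
\]
This equals the left-hand side by (F4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gin}]
We allow $p=0$, with $\Gamma_0^\nu=1$. Expanding $P^+_{p+n}$ in \eqref{quantum} gives
\[
\Xi\,(\Gamma_p^\nu)_{\bx,\by}=\sum_{n\geq0}\frac1{n!}\sum_{\sigma\in S_{p+n}}\sum_{\bu\in\Lambda^n}\bigl(\ee^{-H_{p+n}}\bigr)_{\bx\bu,\,\sigma(\by\bu)}\,.
\]
Apply (F1) to $-H_{p+n}/\tau$ at time $\tau$, using monotone convergence if $R=1$. The matrix element becomes $\ee^{-\kappa\tau(p+n)}$ times the expectation of $\ee^{-V}$ over $p+n$ independent legs started at $\bx\bu$, on the event that they end at $\sigma(\by\bu)$ modulo $L$. All terms are nonnegative, so we may rearrange them freely.

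On the torus, leg $i$ ends at $y_{\sigma(i)}$ if $\sigma(i)\leq p$, and at the start of leg $\sigma(i)$ otherwise. By the Markov property, the sum over $\bu$ joins the legs into longer walks, and this does not change $V$. We obtain $p$ open paths, the $i$th of which runs from $x_i$ to $y_{\pi(i)}$ and has $k_i$ legs, for some $\pi\in S_p$. We also obtain one loop for each cycle of $\sigma$ contained in $\{p+1,\dots,p+n\}$.

Suppose that there are $r$ such cycles, with lengths $l_1,\dots,l_r$. There are $r!\,l_1\cdots l_r$ ways to order them and to choose a first element in each. A permutation with these choices is the same thing as a triple $(\pi,\bk,\mathbf l)$ with $|\bk|+|\mathbf l|=p+n$, together with one of the $n!$ orderings of $\{p+1,\dots,p+n\}$. Hence
\[
\sum_{n\geq0}\frac1{n!}\sum_{\sigma\in S_{p+n}}\qquad\text{becomes}\qquad\sum_{\pi\in S_p}\ \sum_{\bk\in(\N^*)^p}\ \sum_{r\geq0}\frac1{r!}\sum_{\mathbf l\in(\N^*)^r}\frac1{l_1\cdots l_r}\,.
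\]
Now use $\tau\sum_{k\geq1}F(k\tau)=\int_0^\infty\dd T\,F(T_\nu)$ for each $k_i$ and each $l_j$. The result is
\[
\Xi\,\tau^p(\Gamma_p^\nu)_{\bx,\by}=\ee^{\LL(\Omega)}\int\W_\bx(\dd\bo)\,m^\nu_\by(\bo)\,\cZ^\nu(\bo)\,.
\]
For $p=0$ this reads $\Xi=\ee^{\LL(\Omega)}\cZ^\nu(\emptyset)$, and in particular $\Xi|_{v=0}=\ee^{\LL(\Omega)}$. Both claims follow by taking quotients.
\end{proof}

\end{document}
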